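\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,times}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\HF}{\underline{\widehat{HF}}}
\newcommand{\CF}{\underline{\widehat{CF}}}
\newcommand{\cc}{\underline{c}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\bdry}{\partial}

\begin{document}

\title{Full Lutz twists and the cusp neighborhood}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{contact structure, Giroux torsion, Heegaard Floer homology,
twisted coefficients, Legendrian surgery}

\begin{abstract}
We give a short proof of the theorem of Ghiggini and Honda that a full
Lutz twist along a pre-Lagrangian torus $T$ multiplies the twisted
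contact invariant by $e^{[T]}-1$. It uses only standard properties of
the Heegaard Floer homology of closed $3$-manifolds.
\end{abstract}

\maketitle

Give $T^2\times\R=(\R^2/\Z^2)\times\R$, with coordinates
$(x,y,\theta)$, the contact form
$$\alpha=\cos\theta\,dx-\sin\theta\,dy,$$
and write $N[r,s]$ for the {\em layer} $T^2\times[r,s]$. A torus $T$
in a contact $3$-manifold $(M,\xi)$ is {\em pre-Lagrangian} if its
characteristic foliation is linear. A neighborhood of such a torus is
a layer $N[r,s]$ in which $T$ is a level, and by passing to a nearby
level we can take the leaves of $T$ to be closed. A {\em full Lutz
twist along $T$} replaces $N[r,s]$ by $N[r,s+2\pi]$. After rescaling
$\theta$, the result is a contact structure $\xi'$ on $M$. Throughout,
manifolds are oriented and connected, and contact structures are
positive and cooriented.

Following partial results of Lisca and Stipsicz \cite{LS} among
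others, Ghiggini, Honda and Van Horn-Morris \cite{GHV} determined what
this operation does to the untwisted contact invariant.

\begin{thm}[Vanishing Theorem]\label{thm: vanishing}
If $M$ is closed, then $c(\xi')=0$ in $\widehat{HF}(-M;\Z)$.
\end{thm}

Twisted coefficients retain more information. Let
$\LL=\Z[H_2(M;\Z)]$, and write $e^A\in\LL$ for the element given by a
class $A$. A homomorphism of $\Z$-algebras $\LL\to\M$ yields an
invariant $\cc(\xi;\M)\in\HF(-M;\M)$, defined up to units of $\M$. The
purpose of this paper is to give a simpler proof of the main theorem
of \cite{GH}.

\begin{thm}[Ghiggini--Honda]\label{thm: main}
Let $T$ be a pre-Lagrangian torus in a closed contact $3$-manifold
$(M,\xi)$, and let $\xi'$ be the result of a full Lutz twist along
$T$. For every $\Z$-algebra homomorphism $\LL\to\M$,
$$\cc(\xi';\M)=(e^{[T]}-1)\cdot\cc(\xi;\M)
\quad\text{in }\ \HF(-M;\M)/\M^\times.$$
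\end{thm}

The proof in \cite{GH} has two stages. The first shows that the
formula holds with some universal Laurent polynomial $p(e^{[T]})$ as
the factor. It requires a twisted version of the gluing map of Honda,
Kazez and Mati\'c \cite{HKM} in sutured Floer homology. The second
identifies $p$ by computing $\underline{HF}^+(T^3)$ and comparing the
Ozsv\'ath--Szab\'o invariants of the elliptic surfaces $E(2)$ and
$E(3)$. Massot \cite{Mas} and Mathews \cite{Mat1} later found other
proofs of Theorem~\ref{thm: vanishing}. These also rest on the gluing
map, as does the twisted theory of \cite{Mat2}.

We keep the two stages, and settle each with one surgery exact
triangle. We need no sutured Floer homology, no invariants of closed
$4$-manifolds, no nonvanishing theorem for weak fillings, and no
computation of the Floer homology of $T^3$. Theorem~\ref{thm:
vanishing} is not used, so it is reproved as the case $\M=\Z$.

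The main observation is that $\xi$ and $\xi'$ have Stein cobordisms to
the same contact manifold which differ only inside a cusp
neighborhood, that is, the trace of $0$-surgery on the trefoil. We
build these cobordisms in Section~\ref{section: surgery}. In
Section~\ref{section: proof}, the exact triangle of the trefoil shows
that their maps are proportional, which gives $p$. In
Section~\ref{section: determination}, the $3$-sphere shows that $t-1$
divides $p(t)$, and a torus bundle shows that $p(t)$ divides $t-1$.

Several of the ingredients are borrowed. The effect of Legendrian
surgery in a layer is due to Ding and Geiges \cite{DG}. That such
surgeries undo a Lutz twist is due to Lisca and Stipsicz \cite{LS},
who also exploited the vanishing of maps with $b_2^+>0$; twelve such
surgeries are used on $T^3$ in \cite{GH}. We include proofs of both
geometric facts. Comparing the relative invariants of two fillings is
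the usual route to fiber sum formulas; see \cite{FS} for cusp
neighborhoods and \cite{JM} for the Heegaard Floer setting. The
triangle in Section~\ref{section: determination} is the one Ai and
Peters \cite{AP} used to study torus bundles, and a surgery which
compresses $T$ also appears in \cite{GHV}.

\section{Preliminaries}\label{section: preliminaries}

This section lists the facts from Floer theory that we use.

\subsection{Twisted coefficients}

Let $R$ be a commutative ring. We write $\doteq$ for equality up to a
unit of $R$. A {\em twisting} on a manifold $Z$ is a class $\omega\in
H^2(Z;R^\times)$. A twisting on a closed $3$-manifold $Y$ makes $R$ a
$\Z[H_2(Y)]$-module, with $e^A$ acting by $\omega(A)$. We denote the
resulting Floer homology, summed over all Spin$^c$ structures, by
$\HF(Y)$. An integral class is viewed as a twisting over
$$\Lambda=\Z[t,t^{-1}]$$
by means of $n\mapsto t^n$. By Mayer--Vietoris, twistings on two
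manifolds which agree on a common boundary extend over the union.

\medskip\noindent{\bf (A) Cobordism maps}
\cite[Theorems 3.8 and 3.9]{OSz2}, \cite[Section 3]{OSz5}. A
cobordism $W$ from $Y_1$ to $Y_2$, with a twisting and a Spin$^c$
structure $\fs$, induces an $R$-linear map
$F_{W,\fs}\colon\HF(Y_1)\to\HF(Y_2)$, defined up to a
unit.\footnote{In the hat theory $W$ carries a path joining the
basepoints. On the trace of a surgery we take a vertical path away
from the handles.} These maps commute with changes of the ring $R$.
Between homology spheres they are the untwisted maps tensored with
$R$. If $W=W_1\cup_Y W_2$, then
$$F_{W_2,\fs_2}\circ F_{W_1,\fs_1}
=\sum_{\fs|_{W_i}=\fs_i}u_\fs\, F_{W,\fs},\qquad u_\fs\in R^\times.$$
If $H_2(Y)\to H_2(W,\bdry W)$ is zero, then $\fs$ is determined by
$\fs_1$ and $\fs_2$, so the sum has a single term.

For a compact $4$-manifold $X$ with connected boundary, we write
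$\Psi_{X,\fs}\in\HF(\bdry X)$ for the image of $1\in R=\HF(S^3)$ under
$F_{X-B^4,\fs}$.

\medskip\noindent{\bf (B) Connected sums}
\cite[Proposition 6.1]{OSz1}, cf.\ \cite[Section 4]{OSz3}. We have
$\CF(Y_1\#Y_2)=\CF(Y_1)\otimes_R\CF(Y_2)$. The boundary connected sum
$(Y_1\times I)\natural X$, viewed as a cobordism from $Y_1$ to
$Y_1\#\bdry X$, induces $x\mapsto x\otimes\Psi_{X,\fs}$. These
statements hold for any twisting, because in Heegaard diagrams summed
at their basepoints the polygons that miss the basepoint are products.

\medskip\noindent{\bf (C) The exact triangle}
\cite[Section 3]{AP}, cf.\ \cite[Theorem 9.21]{OSz1} and
\cite[Theorem 9.1]{JM}. Let $Y_0$ and $Y_1$ be the $0$- and
$1$-surgeries on a framed knot in $Y$, and let $\gamma$ be an oriented
closed curve in the knot complement. Twist the three manifolds, and
the $2$-handle cobordisms between them, by the Poincar\'e duals of
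$\gamma$ and $\gamma\times I$. Then there is an exact sequence of
$\Lambda$-modules\footnote{The integral version in \cite{AP} has
coefficients in $\Z[\R]$. This is a free $\Lambda$-module, so the two
statements are equivalent.}
$$\cdots\to\HF(Y)\to\HF(Y_0)\to\HF(Y_1)\to\HF(Y)\to\cdots.$$
Each map has the form $\sum_\fs u_\fs F_{W,\fs}$, where $W$ is the
corresponding cobordism and the $u_\fs$ are units.

\medskip\noindent{\bf (D) A vanishing criterion.} If $\bdry Z$ is the
Poincar\'e sphere, with either orientation, and $b_2^+(Z)>0$, then
$\Psi_{Z,\fs}=0$ for all $\fs$. Indeed, by (A) we may work over $\Z$.
The map of $Z-B^4$ on $HF^\infty$ vanishes by \cite[Lemma 8.2]{OSz2}.
So does the map on $HF^+$, since $HF^\infty(S^3)\to HF^+(S^3)$ is
onto. Finally, $\widehat{HF}(\bdry Z)\to HF^+(\bdry Z)$ is injective
because $\bdry Z$ is an $L$-space \cite{OSz3}.

\subsection{The contact invariant}

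The class $\cc(\xi)\in\HF(-M)$ of \cite{OSz4,OSz5} is defined up to a
unit, and is preserved by changes of coefficients. It vanishes if
$\xi$ is overtwisted. For the standard contact structure on
$\#^k(S^1\times S^2)$, $k\geq0$, with the trivial twisting, it is a
basis element of a free $R$-module.

\medskip\noindent{\bf (E) Legendrian surgery}
\cite{OSz4}, \cite[Theorem 3.6]{GV}. Let $(M_+,\xi_+)$ be obtained
from $(M,\xi)$ by Legendrian surgery on a link. View the trace $W$ as
a cobordism from $-M_+$ to $-M$, and give it any twisting. Then
$F_{W,\fs}(\cc(\xi_+))\doteq\cc(\xi)$ if $\fs$ is the canonical
Spin$^c$ structure of the Stein cobordism $W$, and
$F_{W,\fs}(\cc(\xi_+))=0$ for all other $\fs$.

This covers a succession of Legendrian surgeries as well, since each
knot can be Legendrian isotoped off the solid tori glued in before it.

\section{Legendrian surgery and Lutz twists}\label{section: surgery}

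The contact planes of $T^2\times\R$ are spanned by $\bdry_\theta$ and
the leaf direction $v(\theta)=(\sin\theta,\cos\theta)$. A matrix $A\in
SL_2(\Z)$ acts on the circle of directions, and each lift
$\widetilde A\colon\R\to\R$ of this action gives a contactomorphism
$(q,\theta)\mapsto(Aq,\widetilde A(\theta))$. We use the same letter
for such a contactomorphism and for its action on angles. These maps
form a group, which is transitive on the levels with closed leaves and
contains the central element $\sigma(q,\theta)=(q,\theta+2\pi)$.

Suppose that the leaves at level $\theta$ are closed, with primitive
class $w\in\Z^2$. Let $\tau_\theta$ be the lift of $u\mapsto
u+\det(u,w)\,w$ which fixes the angle $\theta$. It fixes the angles in
$\theta+\pi\Z$ and decreases all others. In particular,
$$a=\tau_0=\tau_\pi\ \text{ lifts }\
\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
b=\tau_{\pi/2}\ \text{ lifts }\
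\begin{pmatrix}1&-1\\0&1\end{pmatrix}.$$
The product $aba$ lifts a rotation, and its three factors move
$\pi/2\mapsto\pi/4\mapsto0\mapsto0$. It therefore decreases every
angle by $\pi/2$, and
\begin{equation}\label{eqn: twelve}
(aba)^4=\sigma^{-1}.
\end{equation}

\begin{lemma}[cf.\ \cite{DG}]\label{lemma: one surgery}
Legendrian surgery on $N[r,s]$ along a closed leaf $L$ at a level
$\theta\in(r,s)$ yields $N[r,\tau_\theta(s)]$. The contactomorphism is
the identity near the lower boundary and $\tau_\theta$ near the upper
boundary.
\end{lemma}

\begin{proof}
By symmetry we may assume that $L=\{x=\theta=0\}$. Near this level put
$z=\tan\theta$, so that the contact structure is $\ker(dx-z\,dy)$. For
a smooth map $h\colon\R/\Z\to\R/\Z$ of degree one, let
$$\phi_h(x,y,z)=\Big(x,\ y+h(x),\ \frac{z}{1+zh'(x)}\Big).$$
This map pulls $dx-z\,dy$ back to $(dx-z\,dy)/(1+zh')$, so it is a
germ of contactomorphism along $\{z=0\}$. Let $N_h$ be the contact
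manifold obtained by attaching $N[0,s]$ to $N[r,0]$ via $\phi_h$. The
space of maps $h$ is connected, so by Gray's theorem $N_h$ is
independent of $h$, relative to a neighborhood of its boundary.

If $h(x)=x$, then $\phi_h=a$. The identity on $N[r,0]$ and $a$ on
$N[0,s]$ then identify $N_h$ with $N[r,a(s)]$. In particular $N_h$ is
tight, because $T^2\times\R$ is covered by the standard $\R^3$.

If instead $h=0$ for $|x|\geq\varepsilon/2$, the regluing changes only
the standard neighborhood $\{x^2+z^2\leq\varepsilon^2\}$ of $L$, and
replaces it by a tight solid torus. The new meridian disk is the union
of the half disks $\{y=0,\ z\geq0\}$ and $\{y=h(x),\ z\leq0\}$. Orient
$L$ by $\bdry_y$. Its meridian $\mu$ passes below $L$ in the direction
of decreasing $x$, so the boundary of the new disk is $\mu-\lambda$,
where $\lambda$ is the framing given by the level torus. This is also
the contact framing. A tight filling with meridian $\mu-\lambda$ is
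unique, and is the result of Legendrian surgery \cite{DG}.
\end{proof}

From now on fix the layer
$$(N,\zeta)=N[-\pi/6,\,2\pi/3].$$
It has length less than $\pi$ and contains the levels $0$ and $\pi/2$
in its interior. Let $\zeta'$ be its full Lutz twist. Thus
$(N,\zeta')$ is identified with $N[-\pi/6,\,2\pi/3+2\pi]$ by a
rescaling of $\theta$ which is the identity near the lower boundary
and $\sigma$ near the upper boundary.

This one layer accounts for all Lutz twists. Given $T\subset(M,\xi)$,
model a neighborhood of $T$ on a thin layer around the level $-\pi/4$.
A high power of $\tau_{-\pi/4}$ carries $N$ into that layer. We may
therefore assume that $(N,\zeta)\subset(M,\xi)$, that $T$ is a level
of $N$, and that $\xi'$ is obtained by replacing $\zeta$ with
$\zeta'$. We orient $T$ by $dx\wedge dy$. The choice does not affect
Theorem~\ref{thm: main}, since $t^{-1}-1\doteq t-1$.

\begin{lemma}[cf.\ \cite{LS}]\label{lemma: twelve}
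Twelve Legendrian surgeries turn $(N,\zeta')$ into $(N,\zeta)$,
relative to a neighborhood of the boundary.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lemma: one surgery} twelve times to
$N[-\pi/6,\,2\pi/3+2\pi]$, following the word $(aba)^4$. For each $a$
use the level $0$ of the current layer, and for each $b$ use the level
$\pi/2$. By \eqref{eqn: twelve} the upper angle decreases from
$2\pi/3+2\pi$ to $2\pi/3$, so both levels are available at every step.
Near the upper boundary the total identification is
$(aba)^4\sigma=\mathrm{id}$.
\end{proof}

Let $(N_+,\zeta_+)$ be the result of Legendrian surgery on $(N,\zeta)$
along one leaf at level $0$ and one at level $\pi/2$, and let $X$ be
the trace. By Lemma~\ref{lemma: twelve}, $(N_+,\zeta_+)$ is also the
result of fourteen Legendrian surgeries on $(N,\zeta')$. Let $X'$ be
their trace. The two $4$-manifolds have the same boundary
$$Y=N\cup(\bdry N\times I)\cup N_+.$$
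Denote their canonical Spin$^c$ structures by $\fk$ and $\fk'$. None
of these objects depends on $M$.

Performing the same surgeries inside $M$ gives Stein cobordisms $W$
from $(M,\xi)$ and $W'$ from $(M,\xi')$ to a single contact manifold
$(M_+,\xi_+)$.

\begin{lemma}\label{lemma: P}
There is a $4$-manifold $P$, with boundary components $M$, $M_+$ and
$Y$, such that $W=P\cup_YX$ and $W'=P\cup_YX'$. The canonical Spin$^c$
structures of $W$ and $W'$ agree on $P$. In particular,
$\fk|_Y=\fk'|_Y$.
\end{lemma}

\begin{proof}
The cobordisms are the unions of $(M-N)\times I$ with $X$ and with
$X'$. Let $P$ consist of $(M-N)\times I$ and a collar of $Y$ in $X$ or
$X'$. It deformation retracts onto $M\cup((M-N)\times I)\cup M_+$. The
two almost complex structures can be taken to coincide along
$(M-N)\times I$ and $M_+$. Along $N\subset M$ they are determined by
$\zeta$ and $\zeta'$, so it suffices to see that these plane fields
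are homotopic relative to $\bdry N$.

Their defining forms $\alpha$ and $\alpha'$ vanish on $\bdry_\theta$
and agree near $\bdry N$. Choose a function $\beta$ which is zero near
$\bdry N$ and positive wherever $\alpha\neq\alpha'$. Then the forms
$(1-\kappa)\alpha+\kappa\alpha'+\kappa(1-\kappa)\beta\,d\theta$, for
$\kappa\in[0,1]$, are nowhere zero and give the homotopy.
\end{proof}

\section{Proof of Theorem~\ref{thm: main}}\label{section: proof}

Here we prove the formula with a universal polynomial $p(t)$ in place
of $t-1$. The polynomial is identified in Section~\ref{section:
determination}.

The manifold $X$ is $T^2\times D^2$ with two $2$-handles attached
along curves in distinct boundary fibers. The curves form a basis of
$H_1(T^2)$ and have framing $-1$ relative to the fibers. This is the
cusp neighborhood, which is also $B^4$ with one $0$-framed $2$-handle
attached along the right-handed trefoil \cite[Section 8.2]{GS}. Hence
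$Y$ has the homology of $S^1\times S^2$, the fiber $T$ generates
$H_2(Y)\cong H_2(X)$, and $H^2(X)\to H^2(Y)$ is an isomorphism.

Twist $X$ and $X'$ over $\Lambda$ by integral classes which evaluate
to $1$ on $T$. Such classes exist because any class in $H^2(N)$
extends over $2$-handles, and they necessarily agree on $Y$.

\begin{lemma}\label{lemma: cusp}
There is a Laurent polynomial $p(t)\in\Lambda$ such that
$\Psi_{X',\fk'}=p(t)\,\Psi_{X,\fk}$ in $\HF(Y)$.
\end{lemma}

\begin{proof}
Apply (C) to the right-handed trefoil, with $\gamma$ a meridian. The
$1$-surgery $\Sigma$ is the Poincar\'e sphere, and we get an exact
sequence
$$\Lambda=\HF(S^3)\stackrel{F}\longrightarrow\HF(Y)
\stackrel{G}\longrightarrow\HF(\Sigma),\qquad
F(1)=\sum_\fs u_\fs\Psi_{X,\fs}.$$
Let $Z$ be the union of $X'$ with the cobordism from $Y$ to $\Sigma$,
and extend the twistings over $Z$. The intersection form on
$H_2(Z;\Q)$ is nondegenerate, since $\bdry Z$ is a homology sphere.
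The class of $T$ has square zero, and it is nonzero because the
twisting detects it. Hence $b_2^+(Z)>0$.

By (A), $G(\Psi_{X',\fk'})$ is a linear combination of the elements
$\Psi_{Z,\fs}$, and these vanish by (D). So $\Psi_{X',\fk'}$ is a
multiple of $F(1)$. Now project to the summand of the Spin$^c$
structure $\fk'|_Y$, whose only extension to $X$ is $\fk$.
\end{proof}

\begin{prop}\label{prop: universal}
Let $M$, $T$, $\xi$ and $\xi'$ be as in Theorem~\ref{thm: main}. For
every commutative ring $R$ and every twisting $\omega\in
H^2(M;R^\times)$,
$$\cc(\xi')\doteq p(\omega(T))\cdot\cc(\xi).$$
\end{prop}

\begin{proof}
Extend $\omega$ over the $2$-handles of $W$. Twistings on $X$ and on
$Y$ are determined by their value on $T$. On these manifolds,
therefore, $\omega$ comes from the twisting of Lemma~\ref{lemma: cusp}
by the change of rings $\Lambda\to R$, $t\mapsto\omega(T)$. Apply the
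same change of rings to the twisting on $X'$, and glue the result to
$\omega|_P$. This gives a twisting on $W'$, and over $R$ we have
\begin{equation}\label{eqn: psi}
\Psi_{X',\fk'}\doteq p(\omega(T))\,\Psi_{X,\fk}.
\end{equation}

Place the basepoint in $M-N$. Let $Q$ be the complement in $P$ of a
neighborhood of an arc from $M_+$ to $Y$ which starts next to the
basepoint. As cobordisms from $-M_+$ to $-M$,
$$W=\big((-M_+\times I)\natural X\big)\cup Q,\qquad
W'=\big((-M_+\times I)\natural X'\big)\cup Q.$$
In both cases the cut is $(-M_+)\#Y$. Its second homology is
$H_2(M_+)\oplus\Z[T]$, which maps to zero in $H_2(W,\bdry W)$ and in
$H_2(W',\bdry W')$. So the composition law has a single term in both
cases. By Lemma~\ref{lemma: P}, the canonical Spin$^c$ structures
restrict to the same structure $\fs$ on $Q$. Now (E), (A) and (B) give
$$\cc(\xi)\doteq F_{Q,\fs}\big(\cc(\xi_+)\otimes\Psi_{X,\fk}\big),
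\qquad
\cc(\xi')\doteq F_{Q,\fs}\big(\cc(\xi_+)\otimes\Psi_{X',\fk'}\big).$$
The proposition follows from \eqref{eqn: psi}.
\end{proof}

Take $R=\LL$, and use the universal coefficient theorem to choose
$\omega$ with $\omega(A)=e^A$ for all $A\in H_2(M)$. We obtain
$\cc(\xi';\LL)\doteq p(e^{[T]})\,\cc(\xi;\LL)$. For any homomorphism
$\LL\to\M$, the induced map $\HF(-M;\LL)\to\HF(-M;\M)$ is $\LL$-linear
and preserves contact invariants, so the same formula holds over $\M$.
It remains only to show that $p(t)\doteq t-1$.

\section{Determination of $p(t)$}\label{section: determination}

\begin{thm}\label{thm: polynomial}
$p(t)\doteq t-1$ in $\Lambda$.
\end{thm}

We apply Proposition~\ref{prop: universal} to two examples.

\begin{lemma}\label{lemma: sphere}
$t-1$ divides $p(t)$.
\end{lemma}

\begin{proof}
Let $T$ be the Clifford torus in the standard contact $S^3$, and take
$R=\Z$. After the Lutz twist, some torus parallel to $T$ has
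meridional leaves. These are Legendrian unknots with $tb=0$, so $\xi'$
is overtwisted and $\cc(\xi')=0$. Since $\cc(\xi)$ generates
$\widehat{HF}(-S^3)=\Z$, we get $p(1)=0$.
\end{proof}

\begin{lemma}\label{lemma: bundle}
$p(t)$ divides $t-1$.
\end{lemma}

\begin{proof}
Since $a(\pi/2)=\pi/4$, we can glue the upper boundary of
$N[\pi/4,\pi/2]$ to the lower one by $a$. The result is a contact
torus bundle $(M,\xi)$ with pre-Lagrangian fiber $T$. Its full Lutz
twist $(M,\xi')$ is $N[\pi/4,\,\pi/2+2\pi]$ glued by $a\sigma^{-1}$.
Let $L\subset(M,\xi')$ be a leaf at level $\pi$. By Lemma~\ref{lemma:
one surgery}, Legendrian surgery along $L$ yields
$N[\pi/4,\,\pi/4+2\pi]$ glued by $a\sigma^{-1}a^{-1}=\sigma^{-1}$.
This is the unit cotangent bundle $(T^3,\eta)$ of $T^2$, which bounds
the Stein domain $T^2\times D^2$.

Choose a closed curve $\gamma$ in the complement of $L$ which is
homologous in $T^3$ to $\{pt\}\times\bdry D^2$. We work over $\Lambda$
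with the twistings dual to $\gamma$, oriented so that $\omega(T)=t$.

The twisting on $T^3$ extends over $T^2\times D^2$, as the dual of
$\{pt\}\times D^2$. This Stein domain is obtained from a
$1$-handlebody, on which every twisting is trivial, by attaching
$2$-handles along a Legendrian link \cite[Chapter 11]{GS}. By (E),
some linear map sends $\cc(\eta)$ to a basis element of a free module.
Hence there is a $\Lambda$-linear map
$$\ell\colon\HF(-T^3)\to\Lambda\quad\text{with}\quad
\ell(\cc(\eta))=1.$$

Relative to the fiber framing, $T^3$ is the $(-1)$-surgery on $L$. Let
$M_0$ be the $0$-surgery. Reversing orientations, (C) gives an exact
sequence
$$\HF(-M_0)\longrightarrow\HF(-T^3)\stackrel{F}\longrightarrow
\HF(-M)\longrightarrow\HF(-M_0).$$
By (E) and Proposition~\ref{prop: universal}, we have
$F(\cc(\eta))\doteq\cc(\xi')\doteq p(t)\,\cc(\xi)$. Choose the
representative of $\cc(\xi)$ so that $F(\cc(\eta))=p(t)\,\cc(\xi)$.

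In $M_0$, the fiber through $L$ compresses to a sphere which meets
$\gamma$ algebraically once. So $M_0$ has an $S^1\times S^2$ summand,
whose twisted complex is
$\Lambda\stackrel{t-1}\longrightarrow\Lambda$. Multiplication by $t-1$
is null-homotopic on this complex, and hence, by (B), on $\CF(-M_0)$.
Therefore $t-1$ annihilates both the kernel and the cokernel of $F$.

Using the cokernel, write $(t-1)\,\cc(\xi)=F(x)$. Then
$$(t-1)\,\cc(\eta)-p(t)\,x\in\ker F.$$
The map $\ell$ vanishes on $\ker F$, since $\ker F$ is annihilated by
$t-1$ and $\Lambda$ is a domain. We conclude that
$t-1=p(t)\,\ell(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: polynomial}]
By Lemmas~\ref{lemma: sphere} and \ref{lemma: bundle}, $p(t)$ and
$t-1$ divide each other in the domain $\Lambda$, so they differ by a
unit. This also completes the proof of Theorem~\ref{thm: main}.
\end{proof}

\end{document}
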